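\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\mbf}{\mathbf}
\newcommand{\Sub}{\mathbf{Sub}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Additivity for the $K$-Theory of Varieties by D\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Campbell's additivity theorem for SW-categories, the result behind the delooping of $K(\mbf{Var}_{/k})$. The theorem is reduced to the contractibility of a complex of chains of closed subobjects. That complex is contracted by intersecting with one fixed closed subobject, as in Quillen's proof of d\'evissage.
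\end{abstract}

\maketitle

\section{Introduction}

In the Grothendieck ring of varieties over a field $k$, a closed subvariety $Z$ of $X$ gives the relation $[X]=[Z]+[X-Z]$. Zakharevich \cite{zakharevich} and Campbell \cite{campbell} each constructed a spectrum $K(\mbf{Var}_{/k})$ having this ring as its $\pi_0$. Campbell's construction is a variant $\tS_\bullet$ of Waldhausen's $S_\bullet$-construction \cite{waldhausen}. Its input is an \emph{SW-category}, in which subtraction sequences $Z\hookrightarrow X\leftarrow X-Z$ take the place of cofiber sequences. The main theorem of \cite{campbell} lifts the relation above to the whole of $\tS_\bullet$.

\begin{thm}[Campbell]\label{main}
For every SW-category $\mc{C}$, the subtraction sequences in $\mc{C}$ form an SW-category $\Sub(\mc{C})$, and passing from a sequence to its two outer terms induces a weak equivalence of simplicial sets
\[
\tS_\bullet\Sub(\mc{C})\longrightarrow\tS_\bullet\mc{C}\times\tS_\bullet\mc{C}.
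\]
\end{thm}

Campbell's proof adapts that of McCarthy \cite{mccarthy}. Its central step is a simplicial homotopy which builds three new flags, entry by entry, out of pushouts and complements. One must then check that these are flags and that the simplicial identities hold. Sarazola and Shapiro \cite{sarazola_shapiro} later proved additivity for a class of double categories whose axioms provide a substitute for pushouts. Short proofs are known in the settings of Quillen and Waldhausen and their $\infty$-categorical analogues \cite{quillen,grayson,hls,harpaz_marlowe}, but those settings do not include SW-categories.

The proof given here rests on a feature of subtraction that exact sequences lack. An exact sequence may split in many ways, whereas for a subtraction sequence being split is a \emph{property}: it says that $Z$ is open as well as closed. The split sequences form a full subcategory of $\Sub(\mc{C})$, equivalent to $\mc{C}\times\mc{C}$ and closed under subobjects, and every sequence is cut by $Z$ into two split pieces. This is the situation of d\'evissage. In the basic case, what has to be shown is that the chains $F_0\le\dots\le F_m$ of closed subobjects of $X$ for which the sequence splits over $F_m-F_0$ form a contractible complex. The required homotopy is the inequality
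\[
F\cap Z\le F.
\]
It takes place in the nerve of a poset, so the simplicial identities are automatic, and nothing is glued. The weak equivalence depends on the pushout axioms only through three facts: cofibrations are monic, a subobject which is both open and closed is a summand, and sums of subtraction sequences are subtraction sequences.

The idea of contracting by intersection is Quillen's \cite[\S5, Thm.~4]{quillen}. Campbell and Zakharevich \cite{campbell_zakharevich} carried his d\'evissage argument over to varieties by means of a $Q$-construction, and theirs is the closest earlier work. Raptis \cite{raptis} exhibits Waldhausen's additivity theorem as a case of a d\'evissage theorem, although the proof of the latter uses additivity. Our contribution is to see that Quillen's argument proves Thm.~\ref{main} outright, and that it can be run directly on $\tS_\bullet$. We assume no theorem of $K$-theory, and we take only definitions from \cite{campbell}.

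Sections 2 and 3 recall those definitions, draw some elementary consequences, and prove the first assertion of Thm.~\ref{main}. Section 4 proves the weak equivalence.

\section{Category-Theoretic Preliminaries}

We collect the axioms of \cite[\S3]{campbell} in one list. All categories are small.

\begin{defn}
A \textbf{subtractive category} is a category $\mc{C}$ with an initial object $\emptyset$, subcategories of \textbf{cofibrations} $\hookrightarrow$ and \textbf{fibrations} $\xrightarrow{\circ}$, each containing all isomorphisms, and a class of cospans $Z\hookrightarrow X\xleftarrow{\circ}U$ called \textbf{subtraction sequences}, subject to the following axioms.
\begin{enumerate}
\item[(S1)] Cofibrations and fibrations admit pullbacks along all maps. Cofibrations, fibrations and subtraction sequences are stable under pullback.
\item[(S2)] Any two objects have a coproduct, and $A\to A\amalg B\leftarrow B$ is a subtraction sequence.
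\item[(S3)] Each cofibration and each fibration is a leg of a subtraction sequence. The other leg, its \textbf{complement}, is unique up to unique isomorphism over the common target.
\item[(S4)] Taking complements extends a cartesian square of cofibrations, with uniquely determined maps, to a $3\times3$ diagram whose rows and columns are subtraction sequences and whose opposite corner square is cartesian. The same holds for fibrations.
\item[(S5)] A span of cofibrations has a pushout. The pushout square consists of cofibrations and is cartesian.
\item[(S6)] For cofibrations $A\hookrightarrow X\hookleftarrow B$, the map $A\amalg_{A\times_XB}B\to X$ is a cofibration.
\item[(S7)] Suppose that three subtraction sequences are joined in a commutative diagram $e_1\leftarrow e_0\to e_2$ by termwise cofibrations, and that the two squares containing their cofibration legs are cartesian. Then the termwise pushout is a subtraction sequence.
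\end{enumerate}
An \textbf{SW-category} has in addition a subcategory of \textbf{weak equivalences}, containing all isomorphisms, such that:
\begin{enumerate}
\item[(W1)] A termwise weak equivalence between spans of cofibrations induces a weak equivalence of pushouts.
\item[(W2)] Given subtraction sequences $Z\hookrightarrow X\leftarrow U$ and $Z'\hookrightarrow X'\leftarrow U'$, a weak equivalence $X\to X'$ which restricts to a weak equivalence $Z\to Z'$ also restricts to a weak equivalence $U\to U'$.
\end{enumerate}
\end{defn}

From now on $\mc{C}$ is an SW-category. The next two lemmas say that its complements behave like complements of subsets.

\begin{lem}\label{monic}
Cofibrations and fibrations are monic. A map $V\to X$ factors through one leg of a subtraction sequence $Z\hookrightarrow X\leftarrow U$ if and only if its fiber product with the other leg is initial.
\end{lem}

\begin{proof}
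By (S2), both $X=X\leftarrow\emptyset$ and $\emptyset\to X=X$ are subtraction sequences. So by (S3),
\begin{itemize}
\item[$(*)$] one leg of a subtraction sequence is invertible if and only if the source of the other is initial.
\end{itemize}
The pushout square of a cofibration $i$ with itself is cartesian by (S5). Its two projections are jointly monic and both equal $i$, so $i$ is monic. Pulling the given sequence back to $Z$ and using $(*)$, we find that $Z\times_XU$ is initial. Pulling it back to $U$, we then find that $U\times_XU\to U$ is invertible, so $U\to X$ is monic. The last assertion is $(*)$ for the pullback of the sequence to $V$.
\end{proof}

\begin{nota}
A subobject of $X$ is \textbf{closed} if it is represented by a cofibration, and \textbf{open} if it is represented by a fibration. Both kinds are stable under intersection by (S1). If $F$ is closed, $X-F$ denotes its complement, and for any subobject $V$ we put $V-F=V\cap(X-F)$. By (S1),
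\begin{equation}\label{restrict}
V\cap F\hookrightarrow V\xleftarrow{\circ}V-F
\end{equation}
is a subtraction sequence. In particular $V-F$ depends only on $V$ and $V\cap F$.
\end{nota}

\begin{lem}\label{rules}
Let $Z\hookrightarrow X\leftarrow U$ be a subtraction sequence.
\begin{enumerate}
\item[(a)] For closed $F,G\le X$, we have $F\le G$ if and only if $X-G\le X-F$.
\item[(b)] For closed $A\le X$, there is a closed $W\le X$ containing $A$ and $Z$ such that $W-A\le Z$.
\item[(c)] The sequence is a coproduct diagram if and only if $Z$ is open in $X$.
\item[(d)] In a commutative diagram of subtraction sequences
\begin{equation}\label{morphism}
\vcenter{\xymatrix@R=.6cm{
Z\ar@{^{(}->}[r]\ar[d] & X\ar[d]^f & U\ar[l]_{\circ}\ar[d]\\
Z'\ar@{^{(}->}[r] & X' & U'\ar[l]_{\circ}
}}
\end{equation}
both squares are cartesian.
\item[(e)] The termwise coproduct of two subtraction sequences is a subtraction sequence.
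\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lem.~\ref{monic}, both inequalities say that $F\cap(X-G)=\emptyset$.

(b) Let $W$ be the closed complement of the open subobject $(X-A)\cap U$. It contains $A$ and $Z$ by (a). Since $(W-A)\cap U=W\cap(X-W)=\emptyset$, Lem.~\ref{monic} gives $W-A\le Z$.

(c) A summand is open by (S2). Conversely, suppose that $Z$ is open, with closed complement $F$. Then $Z\cap F=\emptyset$, so $Z\amalg F\to X$ is a cofibration by (S6). By (a), its complement lies in $(X-Z)\cap(X-F)=U\cap Z=\emptyset$. Hence $X=Z\amalg F$, and $F=U$ by (S2) and (S3).

(d) We have $Z\le f^{-1}Z'$ and $U\le f^{-1}U'$, and $f^{-1}U'$ is the complement of $f^{-1}Z'$. By (a), both inequalities are equalities.

(e) Apply (S7) with $e_0=(\emptyset\to\emptyset\leftarrow\emptyset)$. The relevant squares are cartesian by (d).
\end{proof}

\section{The $K$-Theory of Subtraction Sequences}

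\subsection{The Category $\Sub(\mc{C})$}

\begin{defn}
The objects of $\Sub(\mc{C})$, also written $F_1^+\mc{C}$ in \cite{campbell}, are the subtraction sequences of $\mc{C}$. Its morphisms are the diagrams \eqref{morphism} in which both squares are cartesian. Cofibrations, fibrations, weak equivalences and subtraction sequences in $\Sub(\mc{C})$ are defined termwise. The functors $s,t,q:\Sub(\mc{C})\to\mc{C}$ send $Z\hookrightarrow X\leftarrow U$ to $Z$, $X$ and $U$ respectively.
\end{defn}

For a sequence $e$ with middle term $X$ and a map $V\to X$, we write $e|_V$ for the pullback of $e$ to $V$.

\begin{lem}\label{slice}
The functor $t:\Sub(\mc{C})_{/e}\to\mc{C}_{/X}$ is an equivalence which preserves and reflects cofibrations, fibrations and subtraction sequences.
\end{lem}

\begin{proof}
By the definition of the morphisms, $V\mapsto e|_V$ is an inverse. The outer components of a morphism, or of a cospan, in $\Sub(\mc{C})$ are pullbacks of its middle component. The rest therefore follows from (S1).
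\end{proof}

\begin{prop}\label{sub_sw}
$\Sub(\mc{C})$ is an SW-category.
\end{prop}

\begin{proof}
Axioms (S1), (S3) and (S4) concern diagrams over a single object, so they are inherited from $\mc{C}$ by Lem.~\ref{slice}. The pullbacks obtained in this way are termwise pullbacks, because base change preserves fiber products.

By Lem.~\ref{rules}(d), $\Sub(\mc{C})$ is a full subcategory of the category of cospans in $\mc{C}$. It contains the initial cospan. It is closed under termwise coproducts by Lem.~\ref{rules}(e), and under termwise pushouts of spans of cofibrations by (S7). Thus all limits and colimits in the remaining axioms exist and are formed termwise, and those axioms hold because they hold in each term. In (W2), the three restricted maps commute with the legs because fibrations are monic, so they do form a morphism of $\Sub(\mc{C})$.
\end{proof}

\subsection{The $\tS_\bullet$-construction}

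\begin{defn}
The set $\tS_n\mc{C}$ consists of the \textbf{flags} of length $n$. A flag is a commutative diagram of objects $X_{ij}$, $0\le i\le j\le n$, with a map $X_{jk}\to X_{il}$ whenever $i\le j\le k\le l$, such that
\begin{enumerate}
\item[(i)] $X_{ii}=\emptyset$;
\item[(ii)] $X_{ij}\to X_{ik}\leftarrow X_{jk}$ is a subtraction sequence for $i\le j\le k$;
\item[(iii)] $X_{jk}$ is the fiber product of $X_{ik}$ and $X_{jl}$ over $X_{il}$ for $i<j<k<l$.
\end{enumerate}
Simplicial operators act by reindexing. We call $X_{0n}$ the \textbf{total object}.
\end{defn}

\begin{lem}\label{flags}
Condition {\rm(iii)} follows from {\rm(i)} and {\rm(ii)}. To give a flag in $\mc{C}$ with total object $T$ is to give a chain of closed subobjects
\[
\emptyset=T_0\le T_1\le\dots\le T_n=T
\]
and, for each pair $i<j$ other than $(0,n)$, an arbitrary representative $X_{ij}\to T$ of the subobject $T_j-T_i$. The same holds for flags in $\Sub(\mc{C})$ whose total object $e$ has middle term $T$, using chains in $T$ and representatives of the subobjects $e|_{T_j-T_i}$ of $e$.
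\end{lem}

\begin{proof}
Assume (i) and (ii). Then $X_{0j}$ represents a closed subobject $T_j$, and $X_{ij}$ represents $T_j-T_i$. Condition (iii) becomes $(T_k-T_i)\cap(T_l-T_j)=T_k-T_j$, which holds since $T_k\le T_l$ and $T-T_j\le T-T_i$.

Conversely, given a chain and representatives, the maps $X_{jk}\to X_{il}$ over $T$ exist and are unique, so they form a commutative diagram. Condition (ii) is \eqref{restrict} with $V=T_k-T_i$ and $F=T_j$. The statement for $\Sub(\mc{C})$ follows by Lem.~\ref{slice}.
\end{proof}

\section{Additivity}

In view of Prop.~\ref{sub_sw}, what remains of Thm.~\ref{main} is the following.

\begin{thm}[Additivity]\label{additivity}
The map $(s,q):\tS_\bullet\Sub(\mc{C})\to\tS_\bullet\mc{C}\times\tS_\bullet\mc{C}$ is a weak equivalence.
\end{thm}

We use three standard facts about simplicial sets \cite{goerss_jardine}. A map of bisimplicial sets which is a weak equivalence for each fixed value of one index is a weak equivalence on diagonals (the realization lemma). An augmentation which admits an extra degeneracy is a weak equivalence. A trivial fibration, meaning a map with the right lifting property for all $\partial\Delta^m\subset\Delta^m$, is a weak equivalence.

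\subsection{A Two-Sided Theorem A}

The next lemma is the argument for Quillen's Theorem A \cite{quillen}, carried out on Segal's edgewise subdivision \cite{segal}. One-sided versions appear in \cite{gillet_grayson,mccarthy}. We write $\ast$ for concatenation of finite ordered sets.

\begin{defn}
Let $Y'\subset Y$ be simplicial sets and let $y\in Y([n]^{\op}\ast[n])=Y_{2n+1}$, with $n\ge0$. Define a simplicial set $L(y)$ by
\[
L(y)_m=\{z\in Y([n]^{\op}\ast[m]\ast[n]) : z\text{ restricts to }y\text{ on }[n]^{\op}\ast[n]\}.
\]
Let $L'(y)\subset L(y)$ consist of those $z$ whose restriction to $[m]$ lies in $Y'$.
\end{defn}

\begin{lem}\label{theoremA}
If $L'(y)\to L(y)$ is a weak equivalence for all $n$ and $y$, then so is $Y'\to Y$.
\end{lem}

\begin{proof}
Consider the bisimplicial set $B_{m,n}=Y([n]^{\op}\ast[m]\ast[n])$ and the restriction map $B_{m,n}\to Y_m$. Let $B'$ be the preimage of $Y'$. For fixed $m$, the augmentation $B_{m,\bullet}\to Y_m$ has an extra degeneracy: repeat the first and last vertices of $[m]$, and regard the new copies as the innermost vertices of the two outer blocks. This preserves $B'$. By the realization lemma, the vertical maps in
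\[
\xymatrix@R=.6cm{
\operatorname{diag}B'\ar[r]\ar[d] & \operatorname{diag}B\ar[d]\\
Y'\ar[r] & Y
}
\]
are weak equivalences. So is the top map, because for fixed $n$ the inclusion $B'_{\bullet,n}\subset B_{\bullet,n}$ is the disjoint union of the inclusions $L'(y)\subset L(y)$.
\end{proof}

\subsection{Split Chains}

Choose a coproduct for each ordered pair of objects of $\mc{C}$, with $\emptyset\amalg\emptyset=\emptyset$, and call the resulting sequences $A\hookrightarrow A\amalg B\leftarrow B$ \textbf{standard}. Let $Y=\tS_\bullet\Sub(\mc{C})$, and let $Y'\subset Y$ consist of the flags all of whose entries are standard. Such a flag is determined by its images under $s$ and $q$. Conversely, taking termwise coproducts turns any pair of flags in $\mc{C}$ into such a flag, by Lem.~\ref{rules}(d),(e) and the redundancy of (iii). So $(s,q)$ restricts to an isomorphism
\begin{equation}\label{standard}
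Y'\cong\tS_\bullet\mc{C}\times\tS_\bullet\mc{C}.
\end{equation}

To apply Lem.~\ref{theoremA}, fix $y\in Y_{2n+1}$, with total object $e=(Z\hookrightarrow T\leftarrow U)$ and chain $T_0\le\dots\le T_{2n+1}$.

\begin{defn}
A subobject $V\le T$ is \textbf{split} if $Z\cap V$ is open in $V$. Let $P$ be the poset of closed subobjects $F\le T$ with $T_n\le F\le T_{n+1}$, and let $N$ be its nerve. Let $N'\subset N$ consist of the chains $F_0\le\dots\le F_m$ for which $F_m-F_0$ is split.
\end{defn}

A subobject of a split subobject is split, by (S1), so $N'$ is a simplicial subset. By Lem.~\ref{rules}(c), $V$ is split exactly when $e|_V$ has a standard representative.

\begin{lem}\label{choices}
There is a trivial fibration $L(y)\to N$ which restricts to a trivial fibration $L'(y)\to N'$.
\end{lem}

\begin{proof}
By Lem.~\ref{flags}, an $m$-simplex of $L(y)$ consists of a chain $F_0\le\dots\le F_m$ in $P$, inserted between $T_n$ and $T_{n+1}$, and a representative for each of the new entries
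\[
e|_{F_i-T_a}\quad(a\le n),\qquad e|_{T_b-F_i}\quad(b>n),\qquad e|_{F_j-F_i}\quad(i<j).
\]
The map to $N$ forgets the representatives. They are chosen independently of one another, and each belongs to a vertex $i$ or to an edge $i<j$ of $\Delta^m$. A lift of a chain over $\partial\Delta^m$ prescribes the choices belonging to the boundary. Making the remaining choices, if any, extends the lift over $\Delta^m$.

The simplex lies in $L'(y)$ when the representatives belonging to edges are standard. Such representatives exist exactly when every $F_j-F_i$ is split, that is, when the chain lies in $N'$. So $L'(y)$ maps to $N'$, and lifts extend in the same way.
\end{proof}

\begin{prop}\label{contract}
The simplicial set $N'$ is contractible.
\end{prop}

\begin{proof}
By Lem.~\ref{rules}(b) there is a closed $W\le T$ containing $T_n$ and $Z$ with $W-T_n\le Z$. Define an order-preserving map $r:P\to P$ by $rF=F\cap W$. The inequality $rF\le F$ gives a homotopy $N\times\Delta^1\to N$ from $r$ to the identity. Its values on a chain $F_0\le\dots\le F_m$ are the chains
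\[
rF_0\le\dots\le rF_{i-1}\le F_i\le\dots\le F_m\qquad(0\le i\le m+1).
\]

We claim that this homotopy preserves $N'$. All the displayed chains lie between $rF_0$ and $F_m$, so it is enough to show that $F_m-rF_0$ is split whenever $F_m-F_0$ is. Since $Z\le W$, we have $Z\cap rF_0=Z\cap F_0$, and hence $Z-rF_0=Z-F_0$. Intersecting with $F_m$ gives the equality in
\[
Z\cap(F_m-rF_0)\;=\;Z\cap(F_m-F_0)\;\xrightarrow{\circ}\;F_m-F_0\;\xrightarrow{\circ}\;F_m-rF_0.
\]
The first arrow is a fibration by hypothesis, and the second is a pullback of $T-F_0\xrightarrow{\circ}T$. Their composite is a fibration, which proves the claim.

Finally, $r$ takes values in $P_0=\{F\in P:F\le W\}$. For $F\le G$ in $P_0$ we have $G-F\le W-T_n\le Z$, and $Z$ is split, so the whole nerve of $P_0$ lies in $N'$. That nerve is contractible, because $P_0$ has the least element $T_n$. The identity of $N'$ is thus homotopic to a map which factors through a contractible simplicial set.
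\end{proof}

\begin{proof}[Proof of Thm.~\ref{additivity}]
For each $y$, the nerve $N$ is contractible because $P$ has a least element, and $N'$ is contractible by Prop.~\ref{contract}. By Lem.~\ref{choices}, $L'(y)\to L(y)$ is a weak equivalence. By Lem.~\ref{theoremA}, so is $Y'\to Y$. Its composite with $(s,q)$ is the isomorphism \eqref{standard}, so $(s,q)$ is a weak equivalence.
\end{proof}

\subsection{The Case of Varieties}

The varieties of \cite{campbell} need not be reduced, and then the uniqueness of closed complements in (S3) does not hold literally. For example, $\Spec k$ and $\Spec k[x]/(x^2)$ are both closed complements of the empty open subscheme of $\Spec k[x]/(x^2)$. The proof of Thm.~\ref{additivity} is unaffected by this.

\begin{cor}
Let $\mc{V}$ be a small full subcategory of the schemes over a fixed base which is closed, up to isomorphism, under open subschemes, closed subschemes and finite disjoint unions. Take as subtraction sequences the pairs of a closed and an open immersion with complementary images. Then
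\[
(s,q):\tS_\bullet\Sub(\mc{V})\to\tS_\bullet\mc{V}\times\tS_\bullet\mc{V}
\]
is a weak equivalence. This applies in particular to $\mbf{Var}_{/k}$ and to quasi-projective $k$-schemes.
\end{cor}

\begin{proof}
The proofs of Lem.~\ref{slice}, Lem.~\ref{flags} and Thm.~\ref{additivity} use (S1), (S2), the part of (S3) about complements of cofibrations, and the fact that cofibrations and fibrations are monic. These hold for closed and open immersions. From Lem.~\ref{rules} they use the forward implication of (a), parts (b), (c) and (e), and part (d) for maps between standard sequences. For (b), let $W$ be defined by the intersection of the ideal sheaves of $A$ and $Z$; it agrees with $Z$ on $X-A$. The others are immediate for schemes.
\end{proof}

\end{document}
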